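\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\calU}{\mathcal{U}}

\title{A short proof of the trichotomy for\\ multicolor Ramsey numbers of $3$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a $3$-uniform hypergraph $G$, let $r(G;q)$ be the least $N$ for which a monochromatic copy of $G$ appears whenever the triples of an $N$-element set are colored with $q$ colors. Brada\v{c}, Fox and Sudakov proved that, for fixed $G$, this number is polynomial, exponential in a power of $q$, or double-exponential, and they described the hypergraphs of each kind. We give a short proof of their theorem, with the same bounds. The double-exponential lower bound follows from the fact that two extra colors allow one to square the number of vertices. The exponential upper bound is proved by working in one color inside one well-chosen set of vertices.
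\end{abstract}

\section{Introduction}

Let $G$ be a $k$-uniform hypergraph, or $k$-graph for short. Its $q$-color Ramsey number $r(G;q)$ is the least $N$ such that, however the edges of the complete $k$-graph $K_N^{(k)}$ are colored with $q$ colors, some color class contains a copy of $G$. We are concerned with the growth of this number when $G$ is fixed and $q$ is large.

For graphs there are two regimes. The K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST} gives a polynomial upper bound when $G$ is bipartite. For all other graphs, $2^q<r(G;q)\le 2^{O(q\log q)}$. The first inequality holds because $K_{2^q}$ is a union of $q$ bipartite graphs, and the second comes from the argument of Erd\H{o}s and Szekeres~\cite{ES}.

For $3$-graphs a third regime appears. Erd\H{o}s and Rado~\cite{ER} gave a double-exponential upper bound, and Abbott and Williams~\cite{AW} showed that $K_4^{(3)}$ already has double-exponential growth. Axenovich, Gy\'arf\'as, Liu and Mubayi~\cite{AGLM} noted that the growth is polynomial for tripartite $3$-graphs and at least exponential for the rest, and asked when it is double-exponential. Brada\v{c}, Fox and Sudakov~\cite{BFS} gave a complete answer in terms of the following operation.

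\begin{defn}[\cite{BFS}]
A set $U$ of vertices of a $3$-graph $G$ is \emph{collapsible} if $2\le |U|<v(G)$ and every edge has $0$, $1$ or $3$ vertices in $U$. In this case $G/U$ denotes the $3$-graph in which $U$ is replaced by one new vertex $v^*$. Its edges are the edges of $G$ that avoid $U$, together with the triples $xyv^*$ such that $x,y\notin U$ and $xyu\in E(G)$ for some $u\in U$.
\end{defn}

Let $\calU_0$ be the class of tripartite $3$-graphs. Put $G$ in $\calU_1$ if some set of vertices meets each edge of $G$ exactly once. For $\ell\ge2$, define $\calU_\ell$ by recursion on the number of vertices: $G\in\calU_\ell$ if and only if $G\in\calU_{\ell-1}$ or $G$ has a collapsible set $U$ with $G/U\in\calU_{\ell-1}$ and $G[U]\in\calU_\ell$. These classes increase with $\ell$, and we write $\calU$ for their union.

\begin{theorem}[Brada\v{c}, Fox and Sudakov~\cite{BFS}]\label{thm:main}
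The following hold for every fixed $3$-graph $G$ with two or more edges.
\begin{enumerate}[label=\alph*)]
\item If $G\in\calU_0$, then $r(G;q)=q^{\Theta(1)}$.
\item If $G\in\calU_\ell\setminus\calU_0$ for some $\ell\ge1$, then $2^{\Omega(q)}\le r(G;q)\le 2^{O(q^\ell\log q)}$.
\item If $G\notin\calU$, then $2^{2^{q/2}}\le r(G;q)\le 2^{2^{O(q\log q)}}$.
\end{enumerate}
\end{theorem}

The purpose of this note is to give a simpler proof. The substance of the theorem is the lower bound in~c) and the upper bound in~b), and each will come from one short lemma.

In~\cite{BFS}, the lower bound is proved with an Erd\H{o}s--Hajnal stepping-up coloring. The analysis follows the binary digits of the positions at which consecutive vertices differ. It also needs a second notion of decomposition and a lemma relating this notion to collapsing. We build the coloring by repeated squaring and examine only one squaring step, which removes all of this machinery. The argument also covers odd $q$, whereas the coloring in~\cite{BFS} is defined for even $q$. For the upper bound, \cite{BFS} passes to off-diagonal Ramsey numbers, with a separate target in each color, and solves a recursion for them. We replace that recursion by an extremal choice of a vertex set, after which only one color is involved.

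The ingredients have precedents. For even $q$, our coloring is the one in~\cite{BFS}, described differently (see Section~\ref{sec:concluding}), so our contribution there is the analysis. Product colorings are classical, see Abbott~\cite{Abbott} for graphs and~\cite{BBH} for hypergraphs. The squaring step is a two-coordinate form of a product used for another purpose in~\cite[Lemma~3.2]{BFS}, and its two new color classes are ``forward-colorable'' in the sense of that paper. The counting step in our upper bound is the one in~\cite[Lemma~2.1]{BFS}, and it also appears in the substitution theorem of Alon, Pach and Solymosi~\cite{APS}. The extremal choice is of a kind familiar from density increment arguments.

Section~\ref{sec:proof} contains the proof, first the upper bounds and then the lower bounds, and Section~\ref{sec:concluding} contains some remarks. Copies need not be induced, and $[N]=\{1,\dots,N\}$. We quote only two results, the classical bounds for cliques~\cite{ES,ER}: for fixed $h\ge3$ and all $q\ge2$,
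\begin{equation}\label{eq:classical}
r(K_h^{(2)};q)\le q^{qh}
\qquad\text{and}\qquad
r(K_h^{(3)};q)\le 2^{2^{O(q\log q)}}.
\end{equation}

\subsection{About the class $\calU$}

If $G/U$ and $G[U]$ belong to $\calU$, then both belong to $\calU_\ell$ for some $\ell\ge1$, and so $G\in\calU_{\ell+1}$. Thus, for every collapsible set $U$,
\begin{equation}\label{eq:closure}
G/U\in\calU\ \text{ and }\ G[U]\in\calU\quad\Longrightarrow\quad G\in\calU.
\end{equation}
Note also that $\calU_1$ contains all edgeless $3$-graphs and all $3$-graphs whose edges share a vertex. For example, a line $U$ of the Fano plane $G$ is collapsible and every edge of $G/U$ contains $v^*$, so the Fano plane lies in $\calU_2$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Upper bounds}

\textbf{Proof sketch.} We pass to a set $X$ whose large subsets contain, color by color, the same small $3$-graphs as $X$ itself. In some color, say red, every small member of $\calU_{\ell-1}$ has many copies in $X$. To find a red $G\in\calU_\ell$, we take many red copies of $G/U$ that differ only at $v^*$. The positions of $v^*$ form a large set $Y$. By induction $X$ contains a red $G[U]$. Hence so does $Y$, and this completes a red $G$.

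\medskip
Throughout this subsection $h\ge3$ is fixed, $q\ge2$, and a $3$-graph is \emph{small} if it has at most $h$ vertices. Given a coloring of triples, call a vertex set \emph{$\ell$-universal in color $c$} if it contains a copy in color $c$ of every small member of $\calU_\ell$. Let $R_\ell$ be the least $N$ such that every $N$-set with $q$-colored triples is $\ell$-universal in some color. Then $r(G;q)\le R_\ell$ for every small $G\in\calU_\ell$, and the edgeless $3$-graph on $h$ vertices shows that $R_\ell\ge h$.

The first two values are bounded by a standard use of the pigeonhole principle.

\begin{lemma}\label{lem:base}
We have $R_0\le q^{O(1)}$ and $R_1\le q^{O(q)}$.
\end{lemma}

\begin{proof}
For $R_0$, take disjoint vertex sets with $|A|=qh$, $|B|=qh|A|^h$ and $|D|=qh|A|^h|B|^h$. For each $(b,d)\in B\times D$, choose a color $c$ and an $h$-set $A'\subseteq A$ such that $abd$ has color $c$ for all $a\in A'$. For each $d$, some $h$-set $B'\subseteq B$ of vertices $b$ gives the same pair $(c,A')$. In turn, some $h$-set $D'\subseteq D$ of vertices $d$ gives the same triple $(c,A',B')$. The complete tripartite $3$-graph with parts $A',B',D'$ is monochromatic and contains every small member of $\calU_0$.

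For $R_1$, take disjoint vertex sets with $|A|=q^{qh}$ and $|B|=qh|A|^h$. For each $b\in B$, the first bound in~\eqref{eq:classical} gives a color $c$ and an $h$-set $A'\subseteq A$ such that $aa'b$ has color $c$ for all distinct $a,a'\in A'$. Some $h$-set $B'\subseteq B$ of vertices $b$ gives the same pair $(c,A')$. To embed a small member of $\calU_1$ in color $c$, send the set meeting each edge exactly once into $B'$ and all other vertices into $A'$.
\end{proof}

Let $C=C(h)$ be the number of small $3$-graphs up to isomorphism.

\begin{lemma}\label{lem:step}
Let $\ell\ge2$, $R=R_{\ell-1}$ and $K=2qR^h$. Then $R_\ell\le RK^{Cq}$.
\end{lemma}

\begin{proof}
Consider a $q$-coloring of the triples on $RK^{Cq}$ vertices. For a vertex set $X$, let $p(X)$ count the pairs $(c,F)$ such that $F$ is a small $3$-graph, taken up to isomorphism, with a copy of color $c$ in $X$. Thus $0\le p(X)\le Cq$. Choose $X$ to maximize $|X|K^{-p(X)}$ and put $n=|X|$. Comparing $X$ with the whole vertex set gives $n\ge R$. Moreover,
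\begin{equation}\label{eq:stable}
p(Y)=p(X)\quad\text{for every $Y\subseteq X$ with $|Y|>n/K$},
\end{equation}
since $p(Y)\le p(X)-1$ would contradict maximality. So each such $Y$ contains, in each color, all the small $3$-graphs that $X$ does.

Every $R$-subset of $X$ is $(\ell-1)$-universal in some color. Hence at least $\frac1q\binom nR$ of them are $(\ell-1)$-universal in the same color, say red. We show by induction on $v(G)$ that $X$ contains a red copy of every small $G\in\calU_\ell$.

This is immediate if $G\in\calU_{\ell-1}$. Otherwise $G$ has a collapsible set $U$ with $G/U\in\calU_{\ell-1}$ and $G[U]\in\calU_\ell$. Put $k=v(G/U)$, so that $k\le h\le R$. A $k$-subset of $X$ lies in $\binom{n-k}{R-k}$ of the $R$-subsets, so the number of red embeddings of $G/U$ into $X$ is at least
\[
\frac1q\binom nR\Big/\binom{n-k}{R-k}
=\frac1q\prod_{i=0}^{k-1}\frac{n-i}{R-i}
\ge\frac{n^k}{qR^k}>\frac{n^k}{K}.
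\]
There are $n^{k-1}$ maps from $V(G)\setminus U$ to $X$, so more than $n/K$ of these embeddings have the same restriction $f$ to $V(G)\setminus U$. Their images of $v^*$ form a set $Y\subseteq X$ which has size greater than $n/K$ and avoids the image of $f$.

By induction $X$ contains a red copy of $G[U]$, and by~\eqref{eq:stable} so does $Y$. Extend $f$ by mapping $U$ onto this copy. The edges inside $U$ are then red. Every other edge of $G$ has at most one vertex in $U$, and is red because each vertex of $Y$ extends $f$ to a red embedding of $G/U$.
\end{proof}

Lemma~\ref{lem:step} gives $\log R_\ell=O(q\log R_{\ell-1}+q\log q)$ for $\ell\ge2$. Starting from Lemma~\ref{lem:base}, we obtain the following.

\begin{corollary}\label{cor:upper}
For every fixed $\ell\ge1$, we have $R_\ell\le 2^{O(q^\ell\log q)}$.
\end{corollary}

\subsection{Lower bounds}

Call a coloring of triples \emph{good} if every $3$-graph that has a monochromatic copy in it belongs to $\calU$.

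\begin{lemma}\label{lem:square}
If $K_N^{(3)}$ has a good coloring with $q$ colors, then $K_{N^2}^{(3)}$ has a good coloring with $q+2$ colors.
\end{lemma}

\begin{proof}
Let $\chi$ be a good $q$-coloring of the triples of $[N]$. Split $[N]^2$ into the \emph{blocks} $B_i=\{i\}\times[N]$ and color its triples as follows.
\begin{itemize}
\item A triple inside one block gets the color under $\chi$ of its three second coordinates.
\item A triple meeting three blocks gets the color under $\chi$ of its three first coordinates.
\item A triple with two vertices in $B_i$ and one in another block $B_j$ gets one of two new colors: \emph{up} if $i<j$ and \emph{down} if $i>j$.
\end{itemize}
Suppose that this coloring is not good. Let $G\notin\calU$ be a monochromatic $3$-graph in it with as few vertices as possible. Then every proper induced subgraph of $G$ lies in $\calU$. By~\eqref{eq:closure}, we reach a contradiction once we find a collapsible set $U$ with $G/U\in\calU$.

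Suppose first that $G$ has one of the colors of $\chi$. If $V(G)$ lay in one block, or met every block at most once, then a coordinate projection would give a monochromatic copy of $G$ in $\chi$, which is impossible. So there is a block $B$ for which $U=V(G)\cap B$ satisfies $2\le|U|<v(G)$. Triples with exactly two vertices in $B$ have new colors, so $U$ is collapsible. For distinct $x,y\notin B$, the color of $xyu$ is the same for all $u\in B$. Sending $v^*$ to any vertex of $U$ therefore gives a monochromatic copy of $G/U$, and $G/U\in\calU$ by minimality.

Now suppose that $G$ has a new color. Let $B$ be the first block meeting $V(G)$ if this color is up, and the last such block if it is down. Put $U=V(G)\setminus B$. Each edge of $G$ either lies inside $U$, or has two vertices in $B$ and one in $U$. If $|U|\le1$, then $U$ meets each edge exactly once, contrary to $G\notin\calU_1$. Hence $U$ is collapsible. Since no edge of $G$ avoids $U$, every edge of $G/U$ contains $v^*$, and so $G/U\in\calU_1$.
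\end{proof}

\begin{corollary}\label{cor:lower}
If $G\notin\calU$, then $r(G;q)>2^{2^{q/2}}$ for every $q\ge1$.
\end{corollary}

\begin{proof}
Two vertices span no triple, so they have a good coloring with no colors. Three vertices have a good coloring with one color. Repeated use of Lemma~\ref{lem:square} gives a good $q$-coloring on $2^{2^{q/2}}$ vertices if $q$ is even, and on $3^{2^{(q-1)/2}}$ vertices if $q$ is odd. The latter number exceeds $2^{2^{q/2}}$ because $3>2^{\sqrt2}$.
\end{proof}

The remaining lower bound is the random covering argument of~\cite{AGLM}.

\begin{lemma}\label{lem:random}
If $G$ is not tripartite, then $r(G;q)>(9/7)^{q/3}$.
\end{lemma}

\begin{proof}
Give each of $N=\lfloor(9/7)^{q/3}\rfloor$ vertices an independent, uniformly random word in $\{1,2,3\}^q$. Say that a position \emph{separates} a triple if its three words have three different letters there, which happens with probability $2/9$. The expected number of triples separated by no position is $\binom N3(7/9)^q<1$, so some choice of words leaves no such triple. Color each triple by a position that separates it. Every color class is tripartite and hence contains no copy of $G$.
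\end{proof}

\subsection{Putting it together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $h=v(G)$. In part~a), Lemma~\ref{lem:base} gives the upper bound. For the lower bound, give the triples on $\lfloor q^{1/3}\rfloor$ vertices distinct colors. As $G$ has at least two edges, this shows that $r(G;q)>q^{1/3}$. Part~b) follows from Lemma~\ref{lem:random} and Corollary~\ref{cor:upper}. Part~c) follows from Corollary~\ref{cor:lower} and the second bound in~\eqref{eq:classical}, since $G\subseteq K_h^{(3)}$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Here is the relation between squaring and stepping up. Let $\delta(x,y)$ be the highest binary position at which the nonnegative integers $x$ and $y$ differ. For even $q$, the coloring $\phi_q$ of~\cite{BFS} has as vertices the integers with $2^{q/2}$ binary digits, leading zeros allowed. It colors $x<y<z$ by the number $\delta(\delta(x,y),\delta(y,z))$ together with the relative order of $\delta(x,y)$ and $\delta(y,z)$. View the upper and lower halves of the digits of a vertex of $\phi_{q+2}$ as its two coordinates. Then $\phi_{q+2}$ is exactly the coloring that Lemma~\ref{lem:square} produces from $\phi_q$.

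We have made no attempt to optimize the dependence on $h$, which plays no role in Theorem~\ref{thm:main}. Because $C$ counts all small $3$-graphs, the implied constant in Corollary~\ref{cor:upper} is larger than the one in~\cite[Lemma~2.2]{BFS}. The power of $q$ is the same, and our argument does not decide whether it is needed. This was asked by Brada\v{c}, Fox and Sudakov, who gave examples for $\ell=1$ and $\ell=2$.

\begin{problem}[\cite{BFS}]
Given $\ell\ge3$, is there a $3$-graph $G$ such that $\log r(G;q)=q^{\ell+o(1)}$?
\end{problem}

\end{document}
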